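# Hyperon polarization in $e^-p\to e^-HK$ and the entanglement of the created quark pair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quark picture of Liang and Xu for $e^-p\to e^-HK$ and $e^-p\to e^-n\pi^+$ at the amplitude level, for any spin state of the created pair and any meson angle. Parity allows only a spin triplet. As a consequence, the in-plane $\Lambda$ polarization produced by a circularly polarized photon equals the concurrence of the $s\bar s$ pair, and the longitudinal spin transfer alone gives an optimal lower bound on this entanglement. We obtain the exact allowed regions for the $\Lambda$, $\Sigma$ and neutron polarization vectors. Within the picture, the published CLAS transfer implies a concurrence of at least about 0.6. We bound the effect of departures from the picture and give an independent test in $K^{*+}\Lambda$ production.

## I. Introduction

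Hyperons reveal their polarization through their weak decays, and so offer one of the few ways to learn in which spin state a quark pair is created during hadronization. Exclusive reactions are especially suitable because only one pair is needed. Building on the work of Liang and Boros [1], Liang and Xu [2] proposed to use $e^-p\to e^-HK$ with polarized electrons. They considered three cases, in which the $s$ and $\bar s$ spins along the collision axis are (a) opposite, (b) parallel or (c) uncorrelated. For the $\Lambda$ helicity they found $-P_eD(y)$, $+P_eD(y)$ and $0$, where $P_e$ is the beam polarization and $D(y)$ the depolarization factor. They gave similar results for $\Sigma$ and $n$.

The CLAS Collaboration then measured a large $\Lambda$ polarization along the photon direction [3,4]. It was read as evidence for opposite spins and against the $^3P_0$ model of pair creation. Ref. [3] called for a calculation of how the pair-creation operator affects the polarization, and a $J^P=0^-$ pair was later suggested [4]. A recent review [5] still states the conclusion as one of anti-aligned spins.

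These analyses add probabilities and determine a single spin correlation, which in general does not fix the state. The singlet, the triplet with $S_z=0$ and a classical mixture of $\uparrow\downarrow$ and $\downarrow\uparrow$ all have opposite spins. The first two are maximally entangled and the third is separable. Studies of the pair's quantum state have therefore relied on $\Lambda\bar\Lambda$ correlations, with two analyzed decays [6].

Some ingredients of our treatment are known. Schumacher [7] described the $\Lambda$ polarization in photoproduction by two quark amplitudes, which give a polarization vector of unit length. The string+$^3P_0$ model [8] assumes a triplet pair and propagates the quark spin with Pauli matrices, also through vector-meson emission. In collinear kinematics the transfer is fixed by $\sigma_L/\sigma_T$ in any model [9]. Parity, positivity and separability constraints on spin observables are reviewed in [10].

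In this paper we show that, in the picture of Ref. [2], the polarization of one hyperon determines the whole spin state of the pair, including its entanglement. To our knowledge this is new. Section II treats the $\Lambda$, and Section III the $\Sigma$ and the neutron. Section IV examines how the result changes when the assumptions are relaxed, and Section V is a summary.

## II. Polarization of $\Lambda$ in $e^-p\to e^-\Lambda K^+$

We use the center-of-mass frame of the hadronic system. All spins refer to the same axes: $z$ along the photon momentum $\mathbf q$, $y$ along $\mathbf q\times\mathbf k$, where $\mathbf k$ is the meson momentum, and $\hat{\mathbf x}=\hat{\mathbf y}\times\hat{\mathbf z}$. For photon polarization $\mathbf e$, the amplitude is a $2\times2$ matrix $M(\mathbf e)$ taking the proton spin to the baryon spin. Reflection in the production plane gives Bohr's exact rule [11],

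$$\sigma_yM(\tilde{\mathbf e})\sigma_y=-M(\mathbf e),\qquad \tilde{\mathbf e}=(e_x,-e_y,e_z),\tag{1}$$

where the sign is the intrinsic parity of the meson.

Let $M_\pm=M(\mathbf e_\pm)$ with $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. We define $\boldsymbol\Pi$, the baryon polarization for photon helicity $+1$ and an unpolarized proton, by

$$\langle M_+M_+^\dagger\rangle\propto 1+\boldsymbol\Pi\cdot\boldsymbol\sigma .\tag{2}$$

The brackets denote an integral over any bin in $Q^2$, $W$ and the meson angle $\theta$. Its weight is the product of the flux, the phase space and $D=\sqrt{1-\epsilon^2}$. Here $\epsilon$ is the usual photon polarization parameter, and $D\to D(y)$ in the Bjorken limit. By Eq. (1), helicity $-1$ gives $(-\Pi_x,\Pi_y,-\Pi_z)$.

After integration over the azimuth of the lepton plane, the photon density matrix is diagonal. Its entries are $(1\pm P_eD)/2$ for helicity $\pm1$ and $\epsilon$ for helicity 0 [12]. The beam-dependent polarization is therefore $P_e\mathbf P'$, with

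$$P'_{x,z}=D_{\rm eff}\,\Pi_{x,z},\qquad D_{\rm eff}=\frac{\int D\,\sigma_T}{\int(\sigma_T+\epsilon\sigma_L)}\le\sqrt{1-\bar\epsilon^{\,2}} .\tag{3}$$

Here $\bar\epsilon$ is the event average of $\epsilon$. The inequality follows from $\sigma_L\ge0$ and the concavity of $D$. No model has been used so far. Our $P'_z$ is that of CLAS, while our $x$ axis lies in the hadron plane. The helicity polarization of Ref. [2] corresponds to $-P_eP'_z$.

Written for amplitudes, the picture of Ref. [2] consists of three assumptions.

(i) A transverse photon is absorbed by one quark and acts only on its spin. Conservation of $J_z$ and parity then fix the vertex, up to a factor, as $J(\mathbf e)=i\boldsymbol\sigma\cdot(\hat{\mathbf z}\times\mathbf e)$. Thus $J(\mathbf e_\pm)=\pm\sqrt2\,\sigma_\pm$, with $\sigma_\pm=(\sigma_x\pm i\sigma_y)/2$. We leave the longitudinal amplitudes arbitrary.

(ii) One pair is created, with spin wave function $\chi_{m'\bar m}$. It is an arbitrary function of the external momenta, but does not depend on the photon polarization or on the spins of the other quarks.

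(iii) The antiquark joins the struck quark, and the quark joins the two-quark remnant, according to the SU(6) wave functions. The remnant spin is a spectator.

Here $\chi$ is the wave function of the pair projected on the orbital wave functions of the final hadrons. As in Refs. [2,3], all statements concern the pairs that end up in the observed channel.

The kaon projects the struck quark and the antiquark on the singlet $(i\sigma_y)_{m\bar m}$. The struck-quark spin $m$ therefore passes to the $s$-quark spin $m'$ through a matrix $T_{m'm}$ given by

$$\chi=T\,i\sigma_y .\tag{4}$$

This is the algebra of quantum teleportation [13]. In the $\Lambda$ the remnant has spin zero, so $M(\mathbf e)\propto TJ(\mathbf e)$.

We now impose Eq. (1). Since $\sigma_yJ(\tilde{\mathbf e})\sigma_y=J(\mathbf e)$ and $J(\hat{\mathbf x})=i\sigma_y$ is invertible, it requires $\sigma_yT\sigma_y=-T$. Hence

$$T=v_x\sigma_x+v_z\sigma_z\tag{5}$$

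for two complex numbers $v_x,v_z$. In Eq. (4), $T\propto1$ is the singlet. The matrices $T=\sigma_i/\sqrt2$ give three orthonormal triplet Bell states $|i\rangle$, with $|z\rangle=|S=1,S_z=0\rangle$. *The pair is therefore a spin triplet, $v_x|x\rangle+v_z|z\rangle$, at every energy and angle.*

Postulating a mixture of several $\chi$ does not avoid this. Equation (1) says that a photon polarized along $x$ never preserves the $y$ component of the baryon spin, and that one polarized along $y$ never flips it. A probability vanishes for a mixture only if it vanishes for each component. Every component therefore obeys Eq. (5).

The state of the pairs in a bin is then

$$\rho=w|z\rangle\langle z|+(1-w)|x\rangle\langle x|+c\,|z\rangle\langle x|+c^*|x\rangle\langle z|,\tag{6}$$

where $w=\langle|v_z|^2\rangle/\langle|\mathbf v|^2\rangle$ and $c=\langle v_zv_x^*\rangle/\langle|\mathbf v|^2\rangle$. From

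$$M_+\propto T\sigma_+=\begin{pmatrix}0&v_z\\0&v_x\end{pmatrix}$$

and Eq. (2) we obtain

$$\Pi_z=2w-1,\qquad \Pi_x-i\Pi_y=2c .\tag{7}$$

So $\boldsymbol\Pi$ determines $\rho$ completely.

We measure entanglement by the concurrence $\mathcal C$ [14], which is 0 for separable states and 1 for Bell states. For a pure state $\mathcal C=2|\det\chi|/{\rm Tr}\,\chi\chi^\dagger$. For a mixed state it is the least average of this quantity over decompositions into pure states. For the pure state (5),

$$\mathcal C=\frac{|v_x^2+v_z^2|}{|\mathbf v|^2}=\frac{\sqrt{(|v_z|^2-|v_x|^2)^2+4({\rm Re}\,v_zv_x^*)^2}}{|\mathbf v|^2}.$$

This is the length of the vector $(2w-1,\,2\,{\rm Re}\,c)$, which is linear in the state.

Every decomposition of $\rho$ uses only states in the span of $|x\rangle$ and $|z\rangle$. By the triangle inequality, their average concurrence is at least the length of the same vector for $\rho$. Equality is reached by mixing the two pure states with the same $w$ and ${\rm Re}\,c$ as $\rho$, and ${\rm Im}\,c=\pm\sqrt{w(1-w)-({\rm Re}\,c)^2}$. We thus obtain our main result,

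$$\boxed{\ \mathcal C(\rho)=\sqrt{(2w-1)^2+4({\rm Re}\,c)^2}=\sqrt{\Pi_x^2+\Pi_z^2}=\frac{\sqrt{P_x'^2+P_z'^2}}{D_{\rm eff}}\ }\tag{8}$$

*The pair is entangled if and only if the beam transfers polarization to the $\Lambda$ in the production plane.*

The spin correlations $\Gamma_{ij}={\rm Tr}(\rho\,\sigma_i\otimes\sigma_j)$ follow from Eq. (4) and $\sigma_y\sigma_j^T\sigma_y=-\sigma_j$. For any $\chi$,

$$\Gamma_{ij}=-\frac{\langle{\rm Tr}\,\sigma_iT\sigma_jT^\dagger\rangle}{\langle{\rm Tr}\,TT^\dagger\rangle}.\tag{9}$$

For Eq. (5) this is $\delta_{ij}-2\,{\rm Re}\langle v_iv_j^*\rangle/\langle|\mathbf v|^2\rangle$, with singular values $1,\mathcal C,\mathcal C$. The largest CHSH value of a two-qubit state is $B=2\sqrt{g_1^2+g_2^2}$, where $g_1,g_2$ are the two largest singular values of $\Gamma$ [15]. Hence $B=2\sqrt{1+\mathcal C^2}$, which exceeds 2 whenever $\mathcal C>0$. This is a property of the inferred state and not an experimental Bell test.

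Entanglement can survive even if the orientation of the production plane is discarded. Averaging $\rho$ over rotations about $z$ gives

$$\bar\rho=w|z\rangle\langle z|+\tfrac12(1-w)\big(|x\rangle\langle x|+|y\rangle\langle y|\big).$$

A mixture of Bell states with largest weight $p$ has $\mathcal C=\max(0,2p-1)$ [14]. Therefore $\mathcal C(\bar\rho)=\max(0,\Pi_z)$. With Eq. (3), for $P'_z\ge0$,

$$\boxed{\ \mathcal C(\rho)\ \ge\ \mathcal C(\bar\rho)\ \ge\ \frac{P'_z}{\sqrt{1-\bar\epsilon^{\,2}}}\ }\tag{10}$$

This requires no polarized target, no separation of $\sigma_L$ and $\sigma_T$, and no narrow bins. It is optimal, since both equalities hold when $\sigma_L=0$, ${\rm Re}\,c=0$ and $\epsilon$ is fixed.

For $\bar\rho$ we have $\Gamma={\rm diag}(w,w,1-2w)$. This gives $B=2\sqrt2\,w$ for $w\ge1/3$, and $B\le2$ otherwise. The averaged state thus violates the CHSH inequality exactly when $\Pi_z>\sqrt2-1$.

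We can now compare with the earlier work. Cases (a), (b) and (c) of Ref. [2] correspond to $w=1$, $0$ and $1/2$. Case (a) cannot be a classical mixture of $\uparrow\downarrow$ and $\downarrow\uparrow$, because that mixture is half singlet. It must be the Bell state $|z\rangle$. At $\theta=0$, Eq. (1) holds for every plane containing the $z$ axis and forces $v_x=0$. Cases (b) and (c) are then impossible, in agreement with Ref. [9]. The dynamical information lies at nonzero angles.

Opposite spins also do not contradict the $^3P_0$ model. Its vertex is $\boldsymbol\sigma\cdot\mathbf p\,i\sigma_y$, where $\mathbf p$ is the relative momentum of the pair. Thus $\mathbf v=\int d^3p\,\mathbf p\,F(\mathbf p)$, with $F$ the orbital overlap. Any in-plane $\mathbf v$ results from some $F$, for example $\mathbf v\cdot\mathbf p$ times a Gaussian. The conflict noted in Ref. [3] assumed equally populated orbital substates, $w=1/3$, which the projection on the hadrons need not preserve. It is instead the $0^-$ singlet of Ref. [4] that is excluded under (i)–(iii).

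CLAS reports $P'_z\approx0.75$, roughly constant in $\theta$ and $W$, with a systematic uncertainty of at most 0.08 [3]. That analysis used the decay parameter $\alpha_\Lambda=0.642$. Rescaling to $\alpha_\Lambda=0.75$ [16] gives $P'_z\approx0.64$. Even with the weakest choice, $\bar\epsilon=0$, we find

$$\mathcal C(\bar\rho)\gtrsim0.64,\qquad B(\bar\rho)\gtrsim2.3 .\tag{11}$$

Lowering $P'_z$ by the full systematic uncertainty leaves it above $\sqrt2-1$. These numbers use the quoted average and are not a fit. The data lie in the resonance region, where the picture is an assumption, as it was in Ref. [3].

## III. Polarization of $\Sigma$ or $n$ in $e^-p\to e^-\Sigma K$ or $e^-p\to e^-n\pi^+$

In these reactions the remnant can carry spin. Write the quark-level operator as $O=TJ=o_0+\mathbf o\cdot\boldsymbol\sigma$. For a spin-0 remnant the baryon amplitude is $O$ itself. For a spin-1 remnant coupled to total spin 1/2, the projection theorem gives $o_0-\frac13\mathbf o\cdot\boldsymbol\sigma$. Hence

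$$M\propto o_0+\kappa\,\mathbf o\cdot\boldsymbol\sigma,\tag{12}$$

with $\kappa=1$ for $\Lambda$ and $\kappa=-1/3$ for $\Sigma^0$ and $\Sigma^+$.

The nucleon is an equal superposition of a remnant with spin and isospin 0 and one with spin and isospin 1. The $u\to d$ transition supplies isospin factors $1$ and $-1/3$ for them. For the neutron, therefore,

$$M\propto(o_0+\mathbf o\cdot\boldsymbol\sigma)-\tfrac13\big(o_0-\tfrac13\mathbf o\cdot\boldsymbol\sigma\big),$$

which gives $\kappa=5/3$.

We treat all channels together, without needing SU(6). The most general linear relation between $O$ and $M$ that respects rotations about $z$ and reflection is

$$M_{\uparrow\uparrow}=A_+O_{\uparrow\uparrow}+A_-O_{\downarrow\downarrow},\qquad M_{\downarrow\downarrow}=A_+O_{\downarrow\downarrow}+A_-O_{\uparrow\uparrow},$$

$$M_{\uparrow\downarrow}=A_TO_{\uparrow\downarrow},\qquad M_{\downarrow\uparrow}=A_TO_{\downarrow\uparrow}.\tag{13}$$

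Equation (12) is the case $A_\pm=(1\pm\kappa)/2$, $A_T=\kappa$. We assume that $A_+A_T\neq0$ and that the ratios of the $A$'s are constant in the bin. A common factor is absorbed in $\mathbf v$.

The triplet rule still holds. The map (13) commutes with conjugation by $\sigma_y$, so Eq. (1) requires it to annihilate $T'\sigma_+$, where $T'=T+\sigma_yT\sigma_y$. This gives $A_TT'_{\uparrow\uparrow}=A_+T'_{\downarrow\uparrow}=0$. Since $T'$ is a combination of $1$ and $\sigma_y$, it vanishes, and Eq. (5) follows. We then have

$$M_+\propto\begin{pmatrix}A_-v_x&A_Tv_z\\0&A_+v_x\end{pmatrix}.$$

Put $r=|A_-/A_+|^2$, $\tau=A_T/A_+$ and $Z=(1+r)(1-w)+|\tau|^2w$. Equation (2) gives

$$\Pi_z=1-\frac{2(1-w)}{Z},\qquad \Pi_x-i\Pi_y=\frac{2\tau c}{Z}.\tag{14}$$

To invert this, define $G=1+\Pi_z-r(1-\Pi_z)$, which equals $2|\tau|^2w/Z$. Then

$$w=\frac{G}{G+|\tau|^2(1-\Pi_z)},\qquad c=\frac{\tau^*(\Pi_x-i\Pi_y)}{G+|\tau|^2(1-\Pi_z)}.\tag{15}$$

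The state (6) is positive exactly when $|c|^2\le w(1-w)$. It follows that *a polarization vector is produced by some pair state if and only if it lies in the ellipsoid*

$$\Pi_x^2+\Pi_y^2\le(1-\Pi_z)\big[1+\Pi_z-r(1-\Pi_z)\big],\tag{16}$$

*and that state is unique.* For sufficiency, note that $G$ and $1-\Pi_z$ cannot both be nonpositive. Equation (16) therefore makes both nonnegative, and Eq. (15) gives a valid state.

Pure pair states, in particular those at fixed momenta, lie on the surface. For the $\Lambda$ this surface is the unit sphere found in Ref. [7]. Table I lists the SU(6) results, with the concurrence obtained from Eq. (15) and the first equality in Eq. (8).

**Table I.** Polarizations for an arbitrary pair state, and the entanglement they imply.

| | $\Lambda$ | $\Sigma^0,\Sigma^+$ | $n$ |
|---|---|---|---|
| $(r,\tau)$ | $(0,1)$ | $(4,-1)$ | $(\frac1{16},\frac54)$ |
| $\Pi_z$ | $2w-1$ | $\dfrac{3-2w}{5-4w}$ | $\dfrac{40w-15}{17+8w}$ |
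| $\Pi_x-i\Pi_y$ | $2c$ | $\dfrac{-2c}{5-4w}$ | $\dfrac{40c}{17+8w}$ |
| Maximum of $\Pi_x^2+\Pi_y^2$ | $1-\Pi_z^2$ | $(1-\Pi_z)(5\Pi_z-3)$ | $\frac1{16}(1-\Pi_z)(17\Pi_z+15)$ |
| $\mathcal C(\rho)$ | $\sqrt{\Pi_z^2+\Pi_x^2}$ | $\dfrac{\sqrt{(3\Pi_z-2)^2+\Pi_x^2}}{2\Pi_z-1}$ | $\dfrac{\sqrt{(21\Pi_z-5)^2+400\Pi_x^2}}{20-4\Pi_z}$ |
| $\bar\rho$ entangled iff | $\Pi_z>0$ | $\Pi_z>\frac23$ | $\Pi_z>\frac5{21}$ |
| $\Pi_z$ in cases (a), (b), (c) | $1,\,-1,\,0$ | $1,\,\frac35,\,\frac23$ | $1,\,-\frac{15}{17},\,\frac5{21}$ |

The last row reproduces Table 4 of Ref. [2] for $\Lambda$ and $\Sigma$, with our sign convention. For the neutron it replaces the values $-19/22$ and $3/85$ obtained there. That counting treats the spin-0 and spin-1 remnants as exclusive alternatives, whereas they lead to the same neutron and interfere.

Equation (16) also gives tests that do not depend on the pair state. For example, $\Pi_z<3/5$ for a $\Sigma$ would refute the SU(6) picture in that channel.

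## IV. Influences from the hadron structure and from other mechanisms

We first consider masses. A mass-dependent factor, like the one discussed in Ref. [2], multiplies the whole amplitude of a channel and cancels in $\boldsymbol\Pi$ at fixed momenta. Masses may change $\chi$ from one channel to another, which we have allowed.

Next, the $s$ quark need not carry all of the $\Lambda$ spin. Suppose only that $r+|\tau|^2\le1$. In Eq. (12) this holds for every $0<\kappa\le1$, including the value $|g_A/g_V|\approx0.72$ from $\Lambda$ beta decay. For $0\le\Pi_z<1$, put $X=(1+\Pi_z)/(1-\Pi_z)\ge1$. Equation (15) gives

$$\frac{w}{1-w}=\frac{X-r}{|\tau|^2}\ge\frac{X(1-r)}{|\tau|^2}\ge X .$$

Thus $2w-1\ge\Pi_z$, which also holds at $\Pi_z=1$, where $w=1$. The bound (10) is therefore unchanged.

Third, the existence of entanglement does not depend on assumption (i). Keep (ii) and (iii) for the $\Lambda$, but let $J(\mathbf e)$ be any matrix, depending on all the momenta. If $\chi$ is a product state, $T$ has rank one, and all nonzero $M(\mathbf e)$ share a one-dimensional range. By Eq. (1), $\sigma_y$ maps this range to itself, so the $\Lambda$ is polarized along $\pm y$. The same holds for each term of a mixture of product states. A nonzero $P'_x$ or $P'_z$ thus requires an entangled pair at some momenta in the bin, whatever the absorption vertex.

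Fourth, there may be mechanisms outside the picture, such as absorption on the sea, direct $\gamma^*\to s\bar s$ coupling or spin-dependent rescattering. We collect them in an arbitrary amplitude,

$$M_+=M_+^{(0)}+\delta M,\qquad \|\delta M\|^2\le\eta\,\|M_+\|^2,\qquad \|M\|^2\equiv\langle{\rm Tr}\,MM^\dagger\rangle ,$$

where $M_+^{(0)}$ obeys the picture and $\eta<1$.

The angle between the rays of $M_+$ and $M_+^{(0)}$ is at most $\arcsin\sqrt\eta$. Also, $\frac12\arccos\Pi_z$ is the angle between $M_+$ and the subspace in which the $\Lambda$ has spin up. The triangle inequality for these angles bounds the value of $\Pi_z$ for $M_+^{(0)}$. For the pair state of $M_+^{(0)}$ it gives

$$\mathcal C(\bar\rho)\ge\cos\!\big(\arccos\Pi_z+2\arcsin\sqrt\eta\,\big),\tag{17}$$

whenever the argument is at most $\pi/2$. The bound is attained when both amplitudes have the form $T\sigma_+$ with real $\mathbf v$ and $\delta M$ is orthogonal to $M_+^{(0)}$. For $\Pi_z>0$, entanglement is therefore guaranteed if

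$$\eta<\tfrac12\Big(1-\sqrt{1-\Pi_z^2}\Big).$$

For $\Pi_z\ge0.64$, this tolerates any additional amplitude up to one third of the total in norm, with arbitrary phases and spin structure. We do not have an experimental upper limit on $\eta$.

Finally, the triplet rule can be tested in $e^-p\to e^-\Lambda K^{*+}$, again with an unpolarized target. The decay $K^*\to K\pi$ along a unit vector $\mathbf a$ selects the meson spin state $\boldsymbol\sigma\cdot\mathbf a\,i\sigma_y$. This replaces $T$ by $T\boldsymbol\sigma\cdot\mathbf a$, so that

$$M_\pm M_\pm^\dagger\propto T\,(1\pm\boldsymbol\sigma\cdot\mathbf b)\,T^\dagger,\qquad \mathbf b=2a_z\mathbf a-\hat{\mathbf z}.$$

By Eq. (9), the helicity-odd $\Lambda$ polarization, normalized to the helicity-averaged transverse rate, is $-\Gamma\mathbf b$ for any $\chi$. We average over the azimuth of the production plane at fixed $\mathbf a$. In the plane of $\hat{\mathbf z}$ and $\mathbf a$, the result is

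$$-\Gamma_\parallel\,(2a_z^2-1)\,\hat{\mathbf z}-2\Gamma_\perp\,a_z\,\mathbf a_\perp ,\tag{18}$$

where $\Gamma_\parallel=\Gamma_{zz}$ and $\Gamma_\perp=(\Gamma_{xx}+\Gamma_{yy})/2$. Both correlations can thus be measured without using the triplet rule.

The singlet fraction is $(1-\Gamma_\parallel-2\Gamma_\perp)/4$. For a vector meson the sign in Eq. (1) is reversed, but $\boldsymbol\sigma\cdot\mathbf a$ supplies another sign, so Eq. (5) holds here too. We therefore predict

$$\Gamma_\parallel+2\Gamma_\perp=1 .\tag{19}$$

For opposite spins, $\Gamma_\parallel=-1$, this gives $\Gamma_\perp=1$. A singlet would give $\Gamma_\perp=-1$, and the classical mixture $\Gamma_\perp=0$.

## V. Summary

We have extended the three cases of Liang and Xu to all spin states of the created pair, at all meson angles and for arbitrary bins. Parity restricts the pair to a two-dimensional triplet subspace. The $\Lambda$, $\Sigma$ or neutron polarization then determines its density matrix, and the possible polarizations fill the ellipsoids (16).

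For the $\Lambda$, the normalized in-plane transfer is exactly the concurrence, Eq. (8), and the longitudinal transfer gives the optimal bound (10). The CLAS result, so far read as evidence for opposite spins, then indicates a strongly entangled triplet that is compatible with $^3P_0$ creation.

These conclusions hold within the quark picture, which we have not derived from QCD. Equation (17) bounds the effect of departures from it, and Eqs. (16) and (19) allow it to be tested.
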